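# Instability of a confined suspension jet with sharp or diffuse edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the continuum model of Alvarez, Clément and Soto for a jet of particles falling in a thin cell, keeping both edges of the jet, the finite density and the particle inertia. For sharp surfaces the dispersion relation is solved exactly. Long waves grow only at order $k^2$ in the wavenumber, and do not grow without inertia. A diffuse edge, however thin, behaves differently: it has unstable modes with growth rate of order $k$, given by a formula that does not depend on the shape of the edge. We prove that every smooth jet is linearly unstable, and that without inertia it is also nonlinearly unstable. In the latter case we obtain the optimal bound on the growth rate per wavenumber and show that all unstable waves fall more slowly than the core of the jet.

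## I. INTRODUCTION

Particles driven through a thin cell interact through a long-range dipolar backflow. In a homogeneous suspension this interaction produces density waves that propagate without growing [3,4]. Much less is known about the border between a suspension and the clear fluid.

Alvarez, Clément and Soto [1,2] simulated a falling jet in this geometry and found growing undulations of its edges. They proposed a continuum model and estimated its spectrum for a single sharp surface, at small area fraction $\beta_0$ and small wavenumber $k$. They inserted Fourier modes that do not solve the linearized equations and evaluated the result at the surface. This gave a growth rate of about $(\sqrt3/4)\beta_0k$, in units of the settling velocity, and waves faster than the jet, whereas the simulated waves were slower. The jet with two surfaces was left open, and we know of no later solution.

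Several neighboring problems have been studied. A sharp interface between two fluids flowing in parallel in a Hele-Shaw cell carries neutral waves [5], which inertia can destabilize [6]. In microroller suspensions one line of particles is stable while two lines are not, so the inner structure of a front matters [7]. A Marangoni instability specific to diffuse interfaces has been reported, but it disappears when the interface becomes thin [8]. Nonlinear instability has been proved for Darcy flows stratified along gravity [9]. In a jet the density varies across gravity.

Here we reduce the stability problem of Ref. [1], for any density profile, to one ordinary differential equation. We first solve the sharp jet, which turns out to have no growth of order $k$. We then show that such growth comes from the inner structure of the edges and survives when their thickness tends to zero. Finally we prove instability for arbitrary profiles, first linear and then nonlinear.

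## II. MODEL

The number density $n$ and mean velocity $\vec V$ of the particles obey [1]

$$
\partial_t n+\nabla\cdot(n\vec V)=0,\qquad
\partial_t\vec V+\vec V\cdot\nabla\vec V=g\hat y-\frac{\vec V}{\tau_1}-\frac{1}{8\tau_1}\,\mathbb K*(n\vec V), \tag{1}
$$

$$
\mathbb K(\vec R)=\frac{\sigma^2}{R^2}\Big(\mathbb I-\frac{2\vec R\vec R}{R^2}\Big). \tag{2}
$$

Here $\sigma$ is the particle size, $\tau_1$ is the relaxation time, and the convolution is a principal value. We measure velocities in units of $g\tau_1$ and multiply time by $g\tau_1$. Inertia then enters through the length $\ell=g\tau_1^2$. We also set $\rho=\pi\sigma^2n/8$, which is half the area fraction $\beta$ of Ref. [1].

As distributions, $\sigma^2\nabla\nabla\ln R=\mathbb K+\pi\sigma^2\delta(\vec R)\,\mathbb I$. The interaction $\frac18\mathbb K*(n\vec V)$ therefore equals $(2\mathbb Q-\mathbb I)(\rho\vec V)$, where $\mathbb Q=\nabla\nabla^{-2}\nabla\cdot$ projects on gradients. Writing $\nabla p=2\mathbb Q(\rho\vec V)$ makes the model local:

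$$
\partial_t\rho+\nabla\cdot(\rho\vec V)=0,\qquad
\ell(\partial_t\vec V+\vec V\cdot\nabla\vec V)=\hat y-(1-\rho)\vec V-\nabla p,\qquad
\nabla^2p=2\nabla\cdot(\rho\vec V). \tag{3}
$$

Any profile $\rho(x)<1$ gives a steady jet, with $p=0$ and $\vec V=U\hat y$, where $U=1/(1-\rho)$. This agrees with the jet velocity of Ref. [1] in the limit of infinite length.

We perturb the density by $r$ and the velocity by $(u,v)$. All perturbations are proportional to $e^{ik(y-ct)}$, with $k>0$, and decay as $|x|\to\infty$. The growth rate is $\Gamma=k\,\mathrm{Im}\,c$. Primes denote $d/dx$, and we define

$$
\kappa=k\ell,\qquad D=1-\rho+i\kappa(U-c),\qquad N=U-(1+\rho)c+i\kappa(U-c)^2 .
$$

The linearized equations are

$$
\begin{aligned}
&Du=-p', && Dv=Ur-ikp-\ell U'u,\\
&ik(U-c)r+(\rho u)'+ik\rho v=0,\qquad && p''-k^2p=2ikc\,r .
\end{aligned}\tag{4}
$$

For a growing mode $\mathrm{Re}\,D>0$. Inserting the first two equations in the third, and using $U'=U^2\rho'$, gives

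$$
ik\Big(U-c+\frac{\rho U}{D}\Big)r-\frac{\rho}{D}(p''-k^2p)=\frac{D+\rho-2i\kappa\rho U^2}{D^2}\,\rho'p' .
$$

With the fourth equation this becomes

$$
ikN\,r=\frac{D+\rho-2i\kappa\rho U^2}{D}\,\rho'p' . \tag{5}
$$

## III. JET WITH SHARP SURFACES

Let $\rho=\rho_0$ for $|x|<a$ and $\rho=0$ outside. In the interior Eq. (5) reads $Nr=0$. Either $N=0$, which describes bulk waves, or $r=0$.

If $r=0$, the pressure is harmonic on both sides of each surface. By symmetry it can be taken even (varicose mode) or odd (sinuous mode). Then

$$
p'(a^-)=kT\,p(a),\qquad p'(a^+)=-k\,p(a),
$$

with $T=\tanh ka$ for varicose modes and $T=\coth ka$ for sinuous modes.

A displacement $\xi$ of the surface adds the density $\rho_0\xi\,\delta(x-a)$ to the last equation of (4), and the surface moves with the particles. Hence $p$ is continuous and

$$
p'(a^+)-p'(a^-)=2ikc\rho_0\xi,\qquad ik(U-c)\xi=-p'(a^-)/D . \tag{6}
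$$

Eliminating $\xi$ gives $(U-c)D=2\rho_0cT/(1+T)$. In terms of the lag $w=U-c$, this condition and $N=0$ both take the form

$$
i\kappa w^2+\alpha w-\gamma=0, \tag{7}
$$

$$
(\alpha,\gamma)=
\begin{cases}
\big(1\mp\rho_0e^{-2ka},\ \rho_0U(1\mp e^{-2ka})\big)&\text{varicose, sinuous},\\
(1+\rho_0,\ \rho_0U)&\text{bulk}.
\end{cases}\tag{8}
$$

**Result 1.** *For $\ell=0$ the sharp jet has no growing normal mode, and its surface waves travel at $c=1/(1\mp\rho_0e^{-2ka})<U$. For $\ell>0$ each case of Eq. (7) has exactly one growing root. This root satisfies $\mathrm{Re}\,c<U$ and*

$$
0<\Gamma\le\ell k^2\gamma^2/\alpha^3, \tag{9}
$$

*with asymptotic equality as $\kappa\to0$.*

For $\ell=0$ we simply have $w=\gamma/\alpha>0$. For $\ell>0$, write $\sqrt{\alpha^2+4i\kappa\gamma}=A+iB$, with $A>\alpha$ and $B=2\kappa\gamma/A$. The two roots have $\mathrm{Im}\,c=(\pm A-\alpha)/2\kappa$. The growing one has $\mathrm{Re}\,w=B/2\kappa>0$, and the identity $A-\alpha=B^2/(A+\alpha)$ gives Eq. (9).

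An isolated surface is the limit $ka\to\infty$, where $\Gamma\simeq\ell k^2\rho_0^2U^2$ for small $\kappa$. The growth of order $k$ estimated in Ref. [1] is therefore not a property of the sharp surface. The remaining growth is inertial, like that of kinematic waves in fluidized beds [10]. It is unbounded, of order $\sqrt k$, as $k\to\infty$.

## IV. LINEAR STABILITY ANALYSIS OF SMOOTH JETS

By a *smooth jet* we mean a smooth profile $\rho(x)\ge0$ that vanishes outside an interval $[x_-,x_+]$ and has maximum $\rho_m\in(0,1)$. No symmetry or monotonicity is assumed unless stated.

Equations (4) and (5) give

$$
p''-k^2p=G(\rho)\,\rho'p',\qquad G=\frac{2c\,(D+\rho-2i\kappa\rho U^2)}{DN}. \tag{10}
$$

Conversely, suppose that $c\neq0$ and that $DN\ne0$ for all densities in $[0,\rho_m]$. Then a decaying solution of Eq. (10) determines $r,u,v$ and gives a normal mode.

Since $G$ depends on $x$ only through $\rho$, we can define

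$$
\Phi(\rho)=\int_0^\rho G(\varrho)\,d\varrho,\qquad W(x)=e^{-\Phi(\rho(x))},\qquad z=Wp'/k .
$$

Equation (10) becomes

$$
p'=kz/W,\qquad z'=kWp, \tag{11}
$$

with $W=1$ outside the jet. The solution that decays on the left can be normalized by $p=z=1$ at $x_-$. It decays on the right exactly when the analytic function

$$
E(c)=\tfrac12e^{-k(x_+-x_-)}\,(p+z)(x_+) \tag{12}
$$

vanishes.

It is convenient to use $s=1-1/c$, whose imaginary part has the sign of $\mathrm{Im}\,c$. For $\ell=0$ we have $N=Uc(\rho^2-s)$, and

$$
G=\frac{2}{\rho^2-s},\qquad \Phi=\Phi_0(\rho;s)\equiv\int_0^\rho\frac{2\,d\varrho}{\varrho^2-s}. \tag{13}
$$

In this case $E$ is analytic in $s$ off the segment $[0,\rho_m^2]$, and its zeros come in conjugate pairs. Multiplying $(Wp')'=k^2Wp$ by $p^*$ and integrating shows that at a zero

$$
\int W\,\big(|p'|^2+k^2|p|^2\big)\,dx=0 . \tag{14}
$$

For real $s$ off the segment $W$ is positive, so there are no such zeros. For $\ell=0$, *any zero off the segment therefore implies instability*.

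### A. Location of the unstable modes

The following is an analogue of Howard's semicircle theorem for shear flows [11].

**Result 2.** *For $\ell=0$, every unstable mode of a smooth jet satisfies*

$$
\mathrm{Im}\,\Phi_0(\rho_m;s)>\pi . \tag{15}
$$

*In particular,*

$$
\mathrm{Re}\,c<U_m\equiv\frac1{1-\rho_m},\qquad
\Gamma<\frac{2k}{\pi}\int_0^{\rho_m}\frac{d\varrho}{(1-\varrho^2)^2}. \tag{16}
$$

For $\mathrm{Im}\,s>0$, $\mathrm{Im}\,\Phi_0$ increases strictly with the density, starting from zero. If Eq. (15) failed, we would have $\mathrm{Im}\,W\le0$ everywhere, with strict inequality where $0<\rho<\rho_m$. Since $p$ and $p'$ never vanish together, this contradicts Eq. (14).

Now let $c_0=1/(1-\varrho^2)$. Then $G=2c_0^2/(c_0-c)-2c_0$, so

$$
\mathrm{Im}\,G=\frac{2c_0^2\,\mathrm{Im}\,c}{|c_0-c|^2}\le\frac{2c_0^2}{\mathrm{Im}\,c}.
$$

Integration gives the bound on $\Gamma$. If $\mathrm{Re}\,c\ge U_m$, the inequality $|c_0-c|^2\ge2(U_m-c_0)\,\mathrm{Im}\,c$ gives

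$$
\mathrm{Im}\,G\le\frac{c_0^2}{U_m-c_0}=\frac{1-\rho_m}{(1-\varrho^2)(\rho_m-\varrho^2)}\le\frac{1-\rho_m}{\rho_m(1-\varrho)^2}.
$$

The last expression has integral $1$ over $[0,\rho_m]$, which contradicts Eq. (15). Thus all unstable waves lag behind the core of the jet.

### B. Thin edges

Consider an even smooth jet with $\rho=\rho_m=\rho_0$ for $|x|\le a$ and $\rho=0$ for $|x|\ge a+\delta$. The shape of the edge is arbitrary. With $T$ as in Sec. III, consider the equation

$$
\Phi_0(\rho_0;s)=\frac1{\sqrt s}\ln\frac{\sqrt s-\rho_0}{\sqrt s+\rho_0}=\Lambda_j,\qquad \Lambda_j=\ln T+(2j+1)\pi i . \tag{17}
$$

Appendix A shows that it has exactly one root $s_j$ with $\mathrm{Im}\,s_j>0$, and that this root is simple, in two cases:

- for $j=0$, at every $\rho_0\in(0,1)$ and every $ka$;
- for every $j\ge0$, when $T>e^{-2/\rho_0}$. This includes all sinuous modes.

**Result 3.** *Fix $\rho_0$, $ka$, the parity and $j$ in one of these cases. If $k(\delta+\ell)$ is small enough, the jet has an unstable mode with*

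$$
c=\frac1{1-s_j}+O\big(k(\delta+\ell)\big).
$$

*The smallness threshold and the error constant do not depend on the shape of the edge.*

To prove it, restrict $s$ to a small disk around $s_j$ in the upper half-plane. For small $\kappa$, both $D$ and $N$ stay away from zero and $\Phi=\Phi_0+O(\kappa)$, uniformly for densities in $[0,\rho_0]$. Hence $W$ and $1/W$ are bounded independently of the profile. By Eq. (11), the matrix that carries $(p,z)$ across the edge is $\mathbb I+O(k\delta)$.

In the core $p$ is $\cosh kx$ or $\sinh kx$, so $(p,z)\propto(1,Te^{-\Phi(\rho_0)})$ at $x=a$. The decay condition $p+z=0$ at $x=a+\delta$ becomes

$$
1+Te^{-\Phi_0(\rho_0;s)}+O(k\delta+\kappa)=0 .
$$

The leading part has a simple zero at $s_j$, and Rouché's theorem completes the proof.

Expanding Eq. (17) at small density and fixed $\Lambda_j$ gives

$$
s_j=-\frac{2\rho_0}{\Lambda_j}+\frac{\rho_0^2}{3}-\frac{2}{45}\rho_0^3\Lambda_j+O(\rho_0^4). \tag{18}
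$$

To leading order in $\beta_0=2\rho_0$, both parities therefore grow at the rate

$$
\Gamma_j\simeq\frac{(2j+1)\pi\beta_0\,k}{(2j+1)^2\pi^2+\ln^2\tanh ka}. \tag{19}
$$

For a wide jet $\Gamma_0\simeq\beta_0k/\pi$. This rate needs no inertia and stays finite as $\delta\to0$, although the sharp jet without inertia has no growing mode.

The origin of this singular limit is visible in the eigenfunction. For $\ell=0$, Eq. (5) shows that the level lines of the density are displaced by $-r/\rho'\propto p'/(\rho^2-s)$. Across a thin edge $p'\propto e^{\Phi}$, whose phase turns by $(2j+1)\pi$. Different levels are thus displaced differently, and the edge swells and narrows along the jet. A surface described by one function $\xi$ cannot do this. For the same reason, the linear description applies only to displacements small compared with $\delta$.

Result 3 also shows that Eq. (15) is optimal. As $ka$ and the parity vary, $\ln T$ takes every nonzero real value. Every point of the curve $\mathrm{Im}\,\Phi_0(\rho_m;s)=\pi$ is therefore a limit of unstable modes. The function $\mathrm{Im}\,c$ is harmonic in the bounded region (15) and vanishes on the real part of its boundary. So the supremum of $\Gamma/k$, over all $k$ and all inertialess smooth jets of peak density $\rho_m$, equals the maximum of $\mathrm{Im}\,c$ on this curve.

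By Eqs. (16) and (18), this supremum is $2\rho_m/\pi+O(\rho_m^3)$. In terms of the area fraction the optimal dilute coefficient is $1/\pi$, below the estimate $\sqrt3/4$ of Ref. [1].

### C. Arbitrary profiles

The instability does not require thin edges. Define

$$
M=\int e^{-2/\rho}\,dx,\qquad
\mathcal C_\rho(k)=\iint_{x_1<x_2}\rho'(x_1)\rho'(x_2)\,e^{-2k(x_2-x_1)}\,dx_1dx_2 .
$$

Both are positive. For $\mathcal C_\rho$ this follows because $e^{-2k|x|}$ has a positive Fourier transform.

**Result 4.**

*(a) Every smooth jet is unstable at all sufficiently small $k$, for any $\ell\ge0$. More precisely, for each fixed $j\ge0$ there is, as $k\to0$, a mode with*

$$
(-s)^{-1/2}=X+(2j+1)i+o(1),\qquad \Gamma\sim\frac{2(2j+1)k}{X^3},\qquad X=\frac1\pi\ln\frac{2}{kM}. \tag{20}
$$

*(b) For $\ell=0$, a smooth jet is unstable at every $k$ for which*

$$
\mathcal C_\rho(k)>4\rho_m^2\int|\rho'|\,dx . \tag{21}
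$$

*(c) Fix any smooth jet $f$, any $k>0$ and any $\ell\ge0$. For all small $\epsilon$ the jet $\rho=\epsilon f$ is unstable at wavenumber $k$, and has a mode for which $\Gamma/\epsilon$ tends to a positive limit.*

*Proof of (a).* Put $s=-\zeta^{-2}$ and $\zeta=X+\omega$, with $\omega$ in a fixed compact set. For small $k$ we have $\mathrm{Re}\,\zeta^{-2}\ge|\zeta|^{-2}/2$, so $|\varrho^2-s|\ge|\zeta|^{-2}/2$. Inertia then changes $G$ by $O(\kappa X^4)$, which tends to zero. Thus $\Phi=\Phi_0+o(1)$ uniformly.

The integrand of $\Phi_0$ has positive real part, and its integral over $(0,\infty)$ is $\pi\zeta$. Therefore

$$
0\le\mathrm{Re}\,\Phi_0\le\pi\,\mathrm{Re}\,\zeta,\qquad \Phi_0(\varrho)-\pi\zeta\to-2/\varrho\quad(\varrho>0).
$$

Since $ke^{\pi X}=2/M$, both $W$ and $k/W$ are bounded. Moreover, pointwise in $x$ and uniformly in $\omega$,

$$
k/W\to(2/M)\,e^{\pi\omega}e^{-2/\rho(x)},
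$$

where the limit is zero if $\rho(x)=0$.

By Eq. (11) and Gronwall's inequality, $p$ and $z$ are bounded on $[x_-,x_+]$, and then $z=1+O(k)$. Dominated convergence gives $p(x_+)\to1+2e^{\pi\omega}$. Hence $E\to1+e^{\pi\omega}$ uniformly in $\omega$. By Hurwitz's theorem, $E$ has zeros tending to $\omega=(2j+1)i$. At these zeros $s\to0$ and $\mathrm{Im}\,s\sim2(2j+1)/X^3$, which gives Eq. (20).

*Proof of (b).* Set $q=G\rho'/2$ and

$$
\psi_\pm=\tfrac12e^{-k(x-x_-)}\big(e^{-\Phi/2}p\pm e^{\Phi/2}z\big).
$$

Equation (11) becomes a system of Zakharov–Shabat type [12]:

$$
\psi_+'=-q\psi_-,\qquad \psi_-'=-2k\psi_--q\psi_+ . \tag{22}
$$

The initial values at $x_-$ are $(\psi_+,\psi_-)=(1,0)$, and $E=\psi_+(x_+)$. Iteration gives

$$
E=1+\iint_{x_1<x_2}q(x_1)q(x_2)\,e^{-2k(x_2-x_1)}\,dx_1dx_2+\cdots . \tag{23}
$$

Only even orders appear, and the term of order $2m$ is at most $(\int|q|)^{2m}/(2m)!$. In particular $\ln|E|\le\int|q|$.

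For $\ell=0$ we have $q=\rho'/(\rho^2-s)$. Use the variable $h=\rho_m^2/(s-\rho_m^2/2)$. In the disk $|h|<1$, the point $s$ is at distance at least $\rho_m^2/2$ from $[0,\rho_m^2]$. Hence $E$ is analytic there, with

$$
\ln|E|\le H\equiv\frac{2}{\rho_m^2}\int|\rho'|\,dx,\qquad E=1+\frac{\mathcal C_\rho}{\rho_m^4}\,h^2+O(h^3).
$$

If $E$ had no zero in the disk, $\ln E$ would be analytic, vanish at $h=0$ and have real part at most $H$. By Carathéodory's inequality its Taylor coefficients would be at most $2H$ in modulus. This contradicts Eq. (21). So there is a zero off the segment, and the jet is unstable.

*Proof of (c).* Put $s=\epsilon/\mu$, with $\mu$ in a compact set not containing zero. Then $c=1+O(\epsilon)$, $D=1+O(\epsilon)$ and $N=-\epsilon/\mu+O(\epsilon^2)$. It follows that $q=-\mu f'+O(\epsilon)$, and $E$ converges uniformly to the series (23) with $q=-\mu f'$.

The limit $E_0(\mu)=1+\mathcal C_f\mu^2+\cdots$ is even, entire and of exponential type. If it had no zeros, Hadamard's theorem would give $E_0=e^{b\mu}$, which is impossible because $E_0$ is even and $\mathcal C_f>0$.

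The zeros of $E_0$ are not real, by Eq. (14) with $W=e^{2\mu f}$, and they come in conjugate pairs. Choose one with $\mathrm{Im}\,\mu_0<0$. Hurwitz's theorem gives a mode with $\Gamma=\epsilon k\,\mathrm{Im}(1/\mu_0)+o(\epsilon)$.

### D. Comparison with the published simulations

The jet simulated in Ref. [1] has $\rho_0=\pi/18$, $a=45\sigma$ and $\ell=\sigma$. It was given varicose perturbations with $k=2\pi n_y/600\sigma$. The table compares the rates reported there with the values of our formulas, in units of $10^{-3}/\tau_1$.

| $n_y$ | Reported in Ref. [1] | Sharp surfaces, Eq. (9) | Thin edges, Eq. (18), $j=0$ |
|---|---|---|---|
| 2 | 1.21 | 0.015 | 2.4 |
| 3 | 1.82 | 0.040 | 3.5 |
| 4 | 2.19 | 0.076 | 4.7 |

The sharp-surface rates are about 30 to 80 times too small. The thin-edge rates are nearly proportional to $k$ and, with no adjustable parameter, are about twice the reported ones. These modes travel at $\mathrm{Re}\,c\approx1.0$, below the jet velocity $U\approx1.2$, so the drift has the observed sign.

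The comparison is only indicative, because the simulations involve discrete particles, a truncated kernel and finite amplitudes.

## V. NONLINEAR INSTABILITY

We now take $\ell=0$, which removes the unbounded short-wave growth found in Sec. III. The divergence of the momentum equation in (3) gives $\nabla\cdot[(1+\rho)\vec V]=0$. Mass conservation becomes a transport equation:

$$
\partial_t\rho+\vec B\cdot\nabla\rho=0,\qquad \vec B=\frac{\vec V}{1+\rho}. \tag{24}
$$

We impose a period $L$ in $y$ and write $H^\nu$ for the Sobolev spaces on the resulting strip.

**Result 5.** *Let $\bar\rho(x)$ be a smooth jet with an unstable mode at some multiple of $2\pi/L$. By Result 4(a), this holds for every smooth jet when $L$ is large. Then there are $\theta,\Gamma>0$ such that, for every small $\epsilon$, some smooth initial density with values in $[0,\rho_m]$ has the following properties:*

- *it satisfies $\|\rho(0)-\bar\rho\|_{H^\nu}\le C_\nu\epsilon$ for every $\nu$;*
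- *its solution exists in $H^3$ up to a time $t_\epsilon=\Gamma^{-1}\ln(1/\epsilon)+O(1)$;*
- *at that time $\|\rho-\langle\rho\rangle_y\|_{L^2}\ge\theta$, where $\langle\cdot\rangle_y$ is the average along the jet.*

Arbitrarily small disturbances thus carry the solution a finite distance away from every straight jet. The proof, given in Appendix B, follows Grenier's method of high-order approximate solutions [13].

## VI. CONCLUSIONS

In the continuum model of Ref. [1], every smooth jet is linearly unstable, and without inertia it is nonlinearly unstable. Thin edges give a growth rate of order $k$, determined by Eq. (17) at every density. They also attain the optimal bound (15), which forces all unstable inertialess waves to lag behind the core of the jet.

The scaling with $k$ proposed in Ref. [1] is thus recovered, with a different coefficient, mechanism and direction of drift. It cannot be obtained from a sharp free surface, where growth is inertial and of order $k^2$.

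Our results concern the continuum equations, and their derivation from the particle dynamics is not addressed. We have also not decided whether a jet with both finite density and thick edges is unstable at every wavenumber.

## APPENDIX A: ROOTS OF THE DISPERSION RELATION

Write $F(s)=\Phi_0(\rho_0;s)$ for $\mathrm{Im}\,s>0$. Then $\mathrm{Im}\,F>0$, and $F$ has the following boundary values.

**(a)** For real $s$ outside $[0,\rho_0^2]$, $F$ is real and nonzero.

**(b)** For $s=m^2+i0$ with $0<m<\rho_0$,

$$
F=-\frac2m\,\mathrm{artanh}\frac{m}{\rho_0}+\frac{i\pi}{m}.
$$

These values lie in the quadrant $\Sigma=\{\mathrm{Re}\,\Lambda\le-2/\rho_0,\ \mathrm{Im}\,\Lambda\ge\pi/\rho_0\}$.

**(c)** $|F|\to\infty$ as $s\to0$ or $s\to\rho_0^2$, and $F\sim-2\rho_0/s$ as $s\to\infty$.

Let $\Omega$ be the open upper half-plane with $\Sigma$ removed. It is connected and contains no boundary value of $F$. By the argument principle, the number of roots of $F=\Lambda$, counted with multiplicity, is the same for all $\Lambda\in\Omega$.

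For small $\Lambda$ all roots lie near $s=\infty$, where $F$ is one-to-one, and there is exactly one. So every $\Lambda\in\Omega$ has a unique, simple root.

Finally, $\Lambda_0\in\Omega$ because $\pi<\pi/\rho_0$, and every $\Lambda_j\in\Omega$ when $\ln T>-2/\rho_0$.

## APPENDIX B: PROOF OF RESULT 5

**(a) The velocity.** The multiplier $\mathbb S=2\mathbb Q-\mathbb I$ is unitary on $L^2$ and commutes with derivatives. The velocity solves

$$
(\mathbb I+\mathbb S\rho)(\vec V-\hat y)=-\mathbb S(\rho\hat y).
$$

Since $\rho_m<1$, the operator $\mathbb I+\mathbb S\bar\rho$ is invertible on $L^2$. Differentiating the equation shows by induction that it is invertible on every $H^\nu$.

For $\nu\ge2$ the space $H^\nu$ is an algebra. For $\rho=\bar\rho+r$, a Neumann series therefore gives

$$
\vec B=c_0\hat y+\vec b(r),\qquad c_0=\frac1{1-\bar\rho^2},\qquad \vec b(r)=\sum_{j\ge1}\vec b_j(r,\dots,r),
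$$

convergent near $r=0$ in each such $H^\nu$. The multilinear maps $\vec b_j$ commute with translations in $y$, and $\vec b_1$ is also bounded on $L^2$.

In particular $\vec b$ is locally Lipschitz in $H^2$ and $H^3$. The standard iteration for transport equations then gives a unique $H^3$ solution of Eq. (24), which continues as long as $\|r\|_{H^3}$ stays small.

**(b) Linear bounds.** The linearized operator is $\mathcal Ar=-c_0\partial_yr-\bar\rho'\,b_{1x}(r)$. It vanishes on functions independent of $y$. On the harmonic $e^{iky}$ it is

$$
\mathcal A_kr=-ikc_0r+c_0\bar\rho'p',\qquad (\lambda p')'-k^2\lambda p=2ikU^2r,\qquad \lambda=\frac{1+\bar\rho}{1-\bar\rho}.
$$

The elliptic equation is the linearization of $\nabla\cdot[(1+\rho)\vec V]=0$.

The first term of $\mathcal A_k$ is a bounded multiplication operator with imaginary spectrum. The second is compact on each $H^\nu(\mathbb R)$, because $p'$ gains one derivative and $\bar\rho'$ has compact support. The spectrum of $\mathcal A_k$ in the open right half-plane therefore consists of eigenvalues. Their eigenfunctions are the smooth normal modes of Sec. IV.

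The real parts of these eigenvalues are at most $\|\bar\rho'\|_\infty\|\vec b_1\|_{L^2\to L^2}$. Their supremum $\Gamma_*$ over the allowed $k$ is thus finite, and it is positive by hypothesis. Choose a mode $\hat r(x)e^{ik(y-ct)}$ with growth rate $\Gamma>\Gamma_*/2$, and fix $\Gamma'\in(\Gamma_*,2\Gamma)$. Each $\mathcal A_{mk}$ is a bounded operator, so

$$
\|e^{t\mathcal A_{mk}}\|_{H^\nu\to H^\nu}\le C_{m,\nu}\,e^{\Gamma't}\qquad(m\in\mathbb Z,\ t\ge0). \tag{B1}
$$

**(c) Approximate solution.** By Eq. (5), $\hat r=\bar\rho'\hat\eta$ with $\hat\eta=c_0p'/[ik(c_0-c)]$, which is smooth. Let $\eta=\mathrm{Re}(\hat\eta e^{iky})$ and take

$$
\rho(0)=\bar\rho(x+\epsilon\eta).
$$

This density has values in $[0,\rho_m]$ and is within $C_\nu\epsilon$ of $\bar\rho$ in $H^\nu$.

Set $r^a=\sum_{j=1}^J\epsilon^jr_j$, with $r_1=\mathrm{Re}(\hat re^{ik(y-ct)})$. For $j\ge2$ let

$$
\partial_tr_j=\mathcal Ar_j+S_j,\qquad r_j(0)=\bar\rho^{(j)}\eta^j/j!,
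$$

where $S_j$ is the coefficient of $\epsilon^j$ in

$$
-\vec b(r^a)\cdot\nabla r^a-[\vec b(r^a)-\vec b_1(r^a)]\cdot\nabla\bar\rho .
$$

It is a sum of multilinear expressions in the $r_i$ with $i<j$, whose indices add up to $j$. By induction, $r_j$ contains only the harmonics $mk$ with $|m|\le j$. Since $j\Gamma>\Gamma'$ for $j\ge2$, Duhamel's formula and Eq. (B1) give

$$
\|r_j\|_{H^\nu}\le C_{j,\nu}\,e^{j\Gamma t}\qquad\text{for all }\nu .
$$

While $\vartheta=\epsilon e^{\Gamma t}$ is small, $\bar\rho+r^a$ therefore solves Eq. (24) up to a residual $\mathcal R$ with $\|\mathcal R\|_{H^3}\le C_J\vartheta^{J+1}$.

**(d) Error estimate.** The difference $d=r-r^a$ is initially $O(\epsilon^{J+1})$ in $H^3$. It obeys

$$
\partial_td+[c_0\hat y+\vec b(r)]\cdot\nabla d+[\vec b(r)-\vec b(r^a)]\cdot\nabla(\bar\rho+r^a)=-\mathcal R .
$$

Suppose that $\|r^a\|_{H^4}$ and $\|d\|_{H^3}$ are below a fixed small number. The $H^3$ energy estimate for transport equations and the Lipschitz bound on $\vec b$ give

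$$
\frac{d}{dt}\|d\|_{H^3}\le K\|d\|_{H^3}+C_J\vartheta^{J+1},
$$

where $K$ does not depend on $J$. Choose $J$ with $(J+1)\Gamma>K$. Gronwall's inequality yields $\|d\|_{H^3}\le C\vartheta^{J+1}$.

By continuity, the smallness assumptions and the solution persist until $\vartheta$ reaches a small value $\vartheta_0$ that is independent of $\epsilon$. This happens at $t_\epsilon=\Gamma^{-1}\ln(\vartheta_0/\epsilon)$.

At that time $r=\epsilon r_1+O(\vartheta_0^2)$ in $L^2$. The first term has zero average in $y$ and norm $C_1\vartheta_0$, with $C_1>0$. Decreasing $\vartheta_0$ if necessary gives the result with $\theta=C_1\vartheta_0/2$.
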